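\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P^{\infty}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cov}[1]{\langle #1\rangle}

\begin{document}

\title[Connected Covers and Postnikov Pieces]
{On Finite Generation for the Cohomology of Connected Covers and
Postnikov Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castellana, Crespo and Scherer asked whether the mod $p$ cohomology of a
connected cover of a finite complex, and that of a finite Postnikov piece,
are finitely generated as algebras over the Steenrod algebra. They proved
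this for $H$-spaces. We settle both questions at every prime. For connected
covers the answer is yes, even for covers of any simply connected space of
finite type with Noetherian cohomology. For Postnikov pieces the answer is
no, even for highly connected spaces with two finite homotopy groups,
although finite generation does hold up to $F$-isomorphism.
\end{abstract}

\maketitle

\section*{Overview}

\subsection*{Two Finiteness Questions}

Fix a prime $p$. Write $H^*$ for cohomology with coefficients in $\F$, and
$\calA$ for the Steenrod algebra. An unstable algebra is {\bf finitely
generated over $\calA$} if it is generated by finitely many classes under
products and Steenrod operations. It is {\bf Noetherian} if products alone
suffice. The basic example comes from \cite{Car,Serre}.

\bigskip

\noindent {\bf Cartan-Serre Theorem.}
{\em If $\pi$ is a finitely generated abelian group and $n\geq 1$, then
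$H^*K(\pi,n)$ is finitely generated over $\calA$.}

\bigskip

We say that a space has {\bf finite type} if its homotopy groups are all
finitely generated over $\Z$, or all finitely generated over $\Z_p$. A
{\bf Postnikov piece} is a space with finitely many non-zero homotopy
groups. The $n$-connected cover $X\cov n$ and the Postnikov section $X[n]$
of a space $X$ are related by a principal fibration
$$
\Omega X[n]\longrightarrow X\cov n\longrightarrow X.
$$
N. Castellana, J. Crespo and J. Scherer posed the following problems in
\cite{CCS2}. The first makes precise a question of C. McGibbon and
J. M\o ller \cite{MM}. The second asks for a common extension of the
Cartan-Serre Theorem and the Evens-Venkov theorem \cite{Eve,Ven} on the
cohomology of finite groups.

\bigskip

\noindent {\bf Questions.}
{\em Is $H^*Y$ finitely generated over $\calA$ when
\begin{itemize}
\item[1.] $Y$ is a connected cover of a simply connected finite complex?
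\item[2.] $Y$ is a Postnikov piece of finite type?
\end{itemize}}

\bigskip

Both answers are positive for $H$-spaces \cite{CCS1,CCS2}. For a general
finite complex, it is shown in \cite{CCS2} that the module of
indecomposables $QH^*X\cov n$ lies in a finite stage of the Krull
filtration, which does not bound its number of generators. Finite
generation is also known for classifying spaces of Noetherian loop spaces
\cite{CCS3}. The size of the cohomology of a Postnikov piece, modulo
nilpotent elements, was studied in \cite{LS,Gro}. To our knowledge, both
questions have remained open in general.

We answer the first question positively, for a larger class of spaces.
Write $\vartheta(M,t)=\sum_k(\dim M^k)t^k$ for the Poincar\'e series of a
graded vector space, and $\vartheta(Y,t)$ for that of $H^*Y$.

\bigskip

\noindent {\bf Connected Cover Theorem.}
{\em Let $X$ be a simply connected space of finite type such that $H^*X$ is
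Noetherian, and let $n\geq 2$. Then
\begin{itemize}
\item[1.] $H^*X\cov n$ is finitely generated over $\calA$;
\item[2.] the map $QH^*X\cov n\to QH^*\Omega X[n]$ has finite kernel and
cokernel;
\item[3.] $\vartheta(X\cov n,t)/\vartheta(\Omega X[n],t)$ is a rational
function. If $H^*X$ is finite, this function lies between two positive
constants on $[0,1)$.
\end{itemize}}

\bigskip

The theorem applies to every finite complex with finite fundamental group,
by passing to the universal cover. It also applies to the classifying space
of every connected compact Lie group.

The second question has a negative answer.

\bigskip

\noindent {\bf Postnikov Theorem.}
{\em For every prime $p$ and every $i\geq 1$ there is a space $W_i$, whose
only non-zero homotopy groups are
$$
\pi_{2i+1}W_i=\Z/p\oplus\Z/p
\qquad\text{and}\qquad
\pi_{2(p+1)i+2}W_i=\Z/p,
$$
such that $H^*W_i$ is not finitely generated over $\calA$.}

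\subsection*{Connections to Serre's Theorem}

Our results are related to the method by which J.-P. Serre \cite{Serre} showed
that a finite complex has infinitely many homotopy groups, and which
J. Turner \cite{Tur} carried over to simplicial commutative algebras. It has
two parts. A spectral sequence bounds the size of a connected cover
\cite[3.1]{Tur}; for spaces, the bound is
$$
\vartheta(X\cov n,t)\leq\vartheta(X,t)\,\vartheta(\Omega X[n],t).
$$
Then the substitution $t=1-p^{-s}$ turns the logarithm of the Poincar\'e
series of an Eilenberg-MacLane object into a function of polynomial growth
in $s$ \cite[3.2]{Tur}, and one looks for a term which grows too quickly.

The Connected Cover Theorem concerns the spectral sequence of the first part. We find one subalgebra
$R$ of $H^*\Omega X[n]$, of finite index, over which every page of the
spectral sequence is free. After dividing by $R$ the problem becomes
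Noetherian. Statement 3 shows that, for a finite complex, the displayed
bound is sharp up to a constant.

The Postnikov Theorem uses the second part, applied to indecomposables.
Finite generation forces $\vartheta(QH^*Y,1-p^{-s})$ to grow polynomially in
$s$, and we exhibit a Postnikov piece for which it grows exponentially. Both
proofs also need Lannes' functor $T$, which plays no role in
\cite{Serre,Tur}.

\subsection*{Generalizing Quillen's Theorem}

Recall that an inclusion of unstable algebras $R\subset S$ is an
{\bf $F$-isomorphism} if every element of $S$ has some $p^k$-th power in
$R$. D. Quillen \cite{Qui} described the cohomology of a finite group up to
$F$-isomorphism. At that level of precision, the second question has a
positive answer.

\begin{theorem}\label{fiso}
Let $X$ be a connected nilpotent Postnikov piece of finite type with finite
fundamental group. Then there is an unstable subalgebra $R\subset H^*X$,
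finitely generated over $\calA$, whose inclusion is an $F$-isomorphism.
\end{theorem}

\noindent {\em Note.} We do not characterize the Postnikov pieces whose
cohomology is itself finitely generated over $\calA$.

\subsection*{Organization of this paper}
Section 1 collects the results we quote about unstable algebras and mapping
spaces. Section 2 analyzes the spectral sequence of a connected cover and
proves the Connected Cover Theorem. Section 3 gives the growth criterion and
the first counterexamples. These are converted into highly connected ones in
Section 4. Theorem \ref{fiso} is proved in Section 5.

\section{Unstable algebras and the cohomology of mapping spaces}

Put $K_n=K(\Z/p,n)$ and $B=B\Z/p$. When $p=2$, read $\beta$ as $Sq^1$ and
$\calP^k$ as $Sq^{2k}$. For a connected algebra $S$, let $S^+$ be its
augmentation ideal and $QS=S^+/(S^+)^2$. A connected unstable algebra $S$ is
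finitely generated over $\calA$ exactly when $QS$ is a finitely generated
$\calA$-module.

An unstable module is {\bf locally finite} if each of its cyclic submodules
is finite. A space is {\bf $p$-finite} if it has finitely many components
and each is a Postnikov piece whose homotopy groups are finite $p$-groups.
We write $\Map(B,Y)_0$ for the component of the constant maps.

\begin{theorem}\label{ccs}\cite{CCS1,CCS2}
If $G$ is a connected $H$-space and a Postnikov piece of finite type, then
$H^*G$ is finitely generated over $\calA$.
\end{theorem}

Let $T$ be Lannes' functor, the left adjoint of $H^*B\otimes-$ on unstable
modules. Evaluation induces a natural map of unstable algebras
$$
\lambda:TH^*Y\to H^*\Map(B,Y).
$$

\begin{proposition}\label{lannes}
\begin{itemize}
\item[(1)] A submodule of a finitely generated unstable module is finitely
generated.
\item[(2)] $T$ is exact and commutes with colimits and tensor products.
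There is a natural splitting $TM=M\oplus\overline TM$, and $\overline TM=0$
if and only if $M$ is locally finite.
\item[(3)] If $Y$ is $p$-finite, then $\lambda$ is an isomorphism.
\item[(4)] If $X$ is simply connected and $p$-complete, and $H^*X$ is
Noetherian, then the inclusion of constant maps $X\to\Map(B,X)_0$ is a weak
equivalence.
\end{itemize}
\end{proposition}

{\em Proof.} For (1) and (2) see \cite[Chapters 1, 3 and 6]{Sch}, and for
(3) see \cite{Lan,DS}. Statement (4) is the theorem of Dwyer and Wilkerson
\cite{DW}, in the $p$-complete form given by \cite{Lan}. It uses only that
$H^*X$ is finite in each degree and $QH^*X$ is locally finite.
\hfill $\Box$

\bigskip

We need a standard extension of (3). Call a space {\bf admissible} if it is
connected and simple and its homotopy groups are finitely generated
$\Z_p$-modules.

\begin{lemma}\label{onto}
Let $Y$ be admissible, and let $Z$ be a union of finitely many components of
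$\Map(B,Y)$, each of them admissible. Then $TH^*Y\to H^*Z$ is surjective. It
is an isomorphism if $Z=\Map(B,Y)$.
\end{lemma}

{\em Proof.} Postnikov sections of the Bousfield-Kan tower express $Y$ as
the homotopy limit of a tower of $p$-finite spaces $Y_k$, with
$H^*Y=\varinjlim H^*Y_k$. The spaces $M_k=\Map(B,Y_k)$ are $p$-finite, and
$TH^*Y=\varinjlim H^*M_k$ by Proposition \ref{lannes}.

Let $Z_k\subset M_k$ be the union of the components met by $Z$. Towers of
finite groups have no $\lim^1$. So $\pi_0Z=\pi_0Z_k$ for large $k$, and
$\pi_jZ=\varprojlim\pi_jZ_k$ at each base point. A tower of finite
$p$-groups whose limit is a finitely generated $\Z_p$-module $A$ is
pro-isomorphic to $\{A/p^k\}$, and
$H^*K(A,j)=\varinjlim H^*K(A/p^k,j)$. Induction up the Postnikov towers,
using the Serre spectral sequence, now gives $H^*Z=\varinjlim H^*Z_k$. Each
map $H^*M_k\to H^*Z_k$ is onto, which proves the first claim.

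If $Z=\Map(B,Y)$, then the towers of finite sets $\{\pi_0Z_k\}$ and
$\{\pi_0M_k\}$ have the same limit. They are therefore pro-isomorphic, which
proves the second claim. \hfill $\Box$

\section{Connected Covers}

Throughout this section $X$ and $n$ are as in the Connected Cover Theorem.
Completing $X$ at $p$ changes none of the cohomology rings in the statement,
so we assume that $X$ is $p$-complete. Put
$$
Y=X\cov n,\qquad G=\Omega X[n],\qquad H=H^*G.
$$
Both $Y$ and $G$ are admissible. We choose models in which $G$ is a
topological group and $Y\to X$ is a principal right $G$-bundle. Let
$j:G\to Y$ be the inclusion of a fibre, and define
$$
R=\im(j^*:H^*Y\to H).
$$
This is an unstable subalgebra of the connected Hopf algebra $H$. Since $j$
is equivariant, the coproduct satisfies $\Delta R\subset R\otimes H$. For an
$R$-module $M$ we write $\overline M=M/R^+M$.

By a {\bf Hopf module} we mean a non-negatively graded $R$-module $M$ with a
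linear map $\psi:M\to M\otimes H$ such that
$$
(1\otimes\epsilon)\psi(m)=m
\qquad\text{and}\qquad
\psi(rm)=\Delta(r)\psi(m),
$$
where $\epsilon$ is the augmentation. The algebra $H$ is an example.
Kernels, images and cokernels of maps of Hopf modules are Hopf modules. The
next argument goes back to Milnor and Moore \cite{MiMo}; see \cite{BH} for
its use in group cohomology.

\begin{lemma}\label{free}
Every Hopf module is free over $R$. Hence $M\mapsto\overline M$ is an exact
functor on Hopf modules.
\end{lemma}

{\em Proof.} Choose homogeneous elements $m_k\in M$ whose images
$\overline m_k$ form a basis of $\overline M$. They generate $M$. Let
$\phi:M\to\overline M\otimes H$ be induced by $\psi$. Since
$\Delta(r)\equiv1\otimes r$ modulo $R^+\otimes H$, we have
$\phi(rm)=(1\otimes r)\phi(m)$. Also, $\phi(m)$ is the sum of
$\overline m\otimes1$ and terms whose first factor has lower degree than
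$m$.

Suppose $\sum r_km_k=0$ is a non-trivial relation. Let $d$ be the largest
degree of an $m_k$ with $r_k\neq0$. Applying $\phi$ and projecting to
$\overline M{}^{\,d}\otimes H$ gives
$\sum_{|m_k|=d}\pm\,\overline m_k\otimes r_k=0$. This contradicts the
independence of the $\overline m_k$. \hfill $\Box$

\bigskip

Next we show that $R$ has finite index in $H$. Splittings of mapping spaces
like the one below are also central to \cite{CCS1,CCS2}.

\begin{proposition}\label{index}
The algebra $\overline H=H/R^+H$ is finite.
\end{proposition}

{\em Proof.} Let $G_*$ be the group of pointed maps $B\to G$. It is
$p$-finite, because $G$ is a Postnikov piece and the groups
$\widetilde H^k(B;\pi_lG)$ are finite $p$-groups. Consider
$$
Y\times G_*\to\Map(B,Y),\qquad (y,g)\mapsto\bigl(b\mapsto y\cdot g(b)\bigr).
$$
This identifies $Y\times G_*$ with the space of maps whose projection to $X$
is constant. Now $\Map(B,Y)\to\Map(B,X)$ is a fibration. So, by Proposition
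\ref{lannes} (4), $Y\times G_*$ is equivalent to the union of the components
lying over $\Map(B,X)_0$. The same formula identifies $G\times G_*$ with all
of $\Map(B,G)$. We obtain a commutative square
$$
\begin{CD}
TH^*Y @>>> H^*Y\otimes H^*G_*\\
@V{Tj^*}VV @VV{j^*\otimes1}V\\
TH @>>> H\otimes H^*G_*.
\end{CD}
$$
By Lemma \ref{onto}, the top map is onto and the bottom map is an
isomorphism. Since $T$ is exact, the bottom map carries $TR=\im Tj^*$ onto
$R\otimes H^*G_*$. Therefore
$$
T\overline H\cong TH\otimes_{TR}\F
\cong(H\otimes H^*G_*)\otimes_{R\otimes H^*G_*}\F\cong\overline H.
$$
Thus $\overline H$ and $\overline H\oplus\overline T\,\overline H$ have the
same Poincar\'e series. It follows that $\overline T\,\overline H=0$, so
$\overline H$ is locally finite.

By Theorem \ref{ccs}, $\overline H$ is generated over $\calA$ by finitely
many classes of positive degree. These generate a finite $\calA$-submodule,
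so $\overline H$ is finitely generated as an algebra. Every homogeneous
element $h$ of positive degree is nilpotent: either $h^2=0$, or all the
powers $h^{p^k}$ lie in the finite module $\calA h$. Hence $\overline H$ is
finite. \hfill $\Box$

\begin{lemma}\label{indec}
The map $QR\to QH$ is an isomorphism in all large degrees.
\end{lemma}

{\em Proof.} Let $I=R^+H$. By Lemma \ref{free}, $I\cong R^+\otimes_RH$, and
so $I/H^+I\cong QR$. Choose $d$ such that $\overline H$ vanishes above
degree $d$. Then $I$ and $H^+$ agree above degree $d$. In a product of two
elements of total degree greater than $2d$, one factor lies in $I$. So
$H^+I$ and $(H^+)^2$ agree above degree $2d$. \hfill $\Box$

\bigskip

Now let $\{E_r\}$ be the Serre spectral sequence
$$
E_2=H^*X\otimes H\Longrightarrow H^*Y.
$$
The ring $E_2$ is usually not Noetherian. Nevertheless, Lemma \ref{free}
lets us use the ascending chain argument of Evens \cite{Eve}.

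\begin{proposition}\label{pages}
The spectral sequence stops at a finite page. Each column of $E_\infty$ is
free over $R$, and $\overline E_\infty$ is a finitely generated
$H^*X$-module.
\end{proposition}

{\em Proof.} The elements of $R=E_\infty^{0,*}$ and of $H^*X=E_2^{*,0}$ are
permanent cycles. So $E_r$ is a module over $H^*X\otimes R$, and $d_r$ is
linear, with the usual signs.

The action $Y\times G\to Y$ is a map of fibrations over $X$. It induces a map
of spectral sequences of algebras $\psi:E_r\to E_r\otimes H$, which is
counital and restricts to $\Delta$ on $R$. Thus every column of $E_r$ is a
Hopf module, and so are its submodules of cycles and of boundaries. By Lemma
\ref{free},
$$
\overline E_{r+1}\cong H(\overline E_r,\overline d_r)
\qquad\text{and}\qquad
\overline{\im d_r}\cong\im\overline d_r .
$$

Hence $\{\overline E_r\}$ is a spectral sequence of $H^*X$-modules. Its
first term $\overline E_2=H^*X\otimes\overline H$ is a Noetherian module, by
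Proposition \ref{index}. The boundaries form an ascending chain of
submodules of $\overline E_2$, so $\overline d_r=0$ for all large $r$. The
second isomorphism above then gives $d_r=0$. Thus $E_\infty=E_r$ for some
$r$, and $\overline E_\infty$ is a subquotient of $\overline E_2$.
\hfill $\Box$

\bigskip

\noindent {\em Proof of the Connected Cover Theorem.}
Let $J$ be the kernel of the surjection $H^*Y\to R$. Its associated graded
module is $E_\infty^{>0,*}$. By Proposition \ref{pages},
$\overline E{}_\infty^{\,>0,*}$ is finitely generated over $H^*X$. Therefore
$E_\infty^{>0,*}$ is finitely generated over $H^*X\otimes R$. The Serre
filtration is finite in each degree, so lifts of these generators generate
$J$ as an ideal of $H^*Y$. It follows that the surjection $QH^*Y\to QR$ has
finite kernel. Together with Lemma \ref{indec}, this proves statement 2.

By Theorem \ref{ccs} and Proposition \ref{lannes} (1), the image of $QH^*Y$
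in $QH$ is a finitely generated $\calA$-module. The kernel is finite, so
$QH^*Y$ is finitely generated. This is statement 1.

Finally, $E_\infty$ and $H$ are both free over $R$, so
$$
\frac{\vartheta(Y,t)}{\vartheta(G,t)}
=\frac{\vartheta(\overline E_\infty,t)}{\vartheta(\overline H,t)}.
$$
The numerator is rational by the Hilbert-Serre theorem, and the denominator
is a polynomial. If $H^*X$ is finite, both are polynomials with non-negative
coefficients and constant term $1$. This gives statement 3. \hfill $\Box$

\section{The Poincar\'e Series of the Indecomposables}

The following estimate is due to Serre \cite{Serre} for $p=2$ and to Umeda
\cite{Ume} for odd $p$. Its simplicial counterpart is \cite[3.2]{Tur}.

\begin{proposition}\label{serre}
If $K$ is a finite product of spaces $K_n$ with $n\geq1$, then
$\log\vartheta(K,1-p^{-s})$ is bounded by a polynomial in $s$, for $s\geq1$.
\end{proposition}

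It yields a numerical obstruction to finite generation.

\begin{lemma}\label{growth}
If $Y$ is connected and $H^*Y$ is finitely generated over $\calA$, then
$\vartheta(QH^*Y,1-p^{-s})$ is bounded by a polynomial in $s$, for $s\geq1$.
\end{lemma}

{\em Proof.} A finite set of generators defines a map $Y\to K$, with $K$ as
above, which is onto in cohomology. So $QH^*Y$ is a quotient of $QH^*K$. The
algebra $H^*K$ is a tensor product of polynomial and exterior algebras, on
generators of degrees $d_1,d_2,\dots$, say. We have $\log(1+u)\geq u/2$ for
$0\leq u\leq1$. Hence, for $0\leq t<1$,
$$
\vartheta(QH^*Y,t)\leq\sum_kt^{d_k}\leq2\log\prod_k(1+t^{d_k})
\leq2\log\vartheta(K,t).
$$
Now apply Proposition \ref{serre}. \hfill $\Box$

\bigskip

{\em Example.} In the Connected Cover Theorem it is not enough to assume
that $H^*X$ is finitely generated over $\calA$. For $X=\CP\vee K_2$, the
cover $X\cov2$ is the join $S^1*K_1\simeq\Sigma^2K_1$. Its indecomposables
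have Poincar\'e series $t^3/(1-t)$, which grows like $p^s$.

\bigskip

We now construct Postnikov pieces which violate Lemma \ref{growth}. Let
$c\in H^2\CP$, $a\in H^1K_1$ and $y\in H^2K_2$ be the fundamental classes.
Define $W$ and $W'$ by fibration sequences
$$
W\longrightarrow\CP\times K_2\xrightarrow{\ cy\ }K_4,
\qquad
W'\longrightarrow K_1\times K_2\xrightarrow{(\beta a)y}K_4 .
$$
Then $W'$ is the pullback of $W\to\CP$ along the map $K_1\to\CP$ which
carries $c$ to $\beta a$. The mechanism in the next proof is a topological
version of the failure of degree bounds for modular vector invariants, found
by Richman \cite{Ric}.

\begin{proposition}\label{example}
If $Y$ is $W$ or $W'$, then for all integers $s\geq3$
$$
\vartheta(QH^*Y,1-p^{-s})\geq(3/2)^{s-2}-1.
$$
In particular, $H^*Y$ is not finitely generated over $\calA$.
\end{proposition}

{\em Proof.} {\em Step 1: a derivation.} The common fibre of $W\to\CP$ and
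$W'\to K_1$ is $F\simeq K_2\times K_3$. Realize it as the total space of the
principal circle bundle $q:F\to W$ with Euler class $c$. The action
$\alpha:S^1\times F\to F$ defines an operator $\delta$ on $H^*F$ by
$$
\alpha^*f=1\otimes f+[S^1]\otimes\delta f.
$$
It is a derivation of degree $-1$, and it commutes with Steenrod operations
up to sign. We use two standard descriptions of it. First,
$\delta=\pm q^*q_!$, where $q_!$ is integration along the fibre; in
particular $\delta^2=0$. Second, $d_2f=\pm c\otimes\delta f$ in the Serre
spectral sequence of $W\to\CP$. By naturality,
$d_2f=\pm\beta a\otimes\delta f$ in the spectral sequence of $W'\to K_1$.

Let $I$ be the image of $H^*Y\to H^*F$. Since $q$ factors through $W'$, the
two descriptions give, for either choice of $Y$,
\begin{equation}\label{sandwich}
\im\delta\subset I\subset\ker\delta.
\end{equation}

We have $\delta y=0$, since $H^1F=0$. The relation $cy=0$ in $H^*W$ forces
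$c\otimes y\in E_2^{2,2}$ to be a $d_2$-boundary. So $y\in\delta H^3F$. The
group $H^3F$ is spanned by $\beta y$ and the fundamental class $z$ of $K_3$,
and $\delta\beta y=0$. After rescaling $z$, we may assume that $\delta z=y$.
For $k\geq0$ put
$$
z_k=\calP^{p^{k-1}}\cdots\calP^p\calP^1\beta z,
\qquad
y_k=\delta z_k=\pm\calP^{p^{k-1}}\cdots\calP^p\calP^1\beta y,
$$
so that $z_0=\beta z$. The degrees of $z_k$ and $y_k$ are $2p^k+2$ and
$2p^k+1$.

\medskip

{\em Step 2: a quotient algebra.} By \cite{Car,Serre}, $H^*F$ is the free
graded commutative algebra (polynomial, if $p=2$) on certain admissible
operations applied to $y$ and $z$. Let $U$ be the span of these generators.
It contains every $y_k$ and $z_k$. The derivation $\delta$ maps $U$ into
$\calA y$, which is spanned by generators and $p^l$-th powers of generators.
Discarding the powers gives a differential on $U\cong QH^*F$. The span $D$ of
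all the $y_k$ and $z_k$ is an acyclic subcomplex of $U$. So there is a
retraction of complexes $U\to D$.

Let $C_k$ be the algebra with basis $1,y_k,z_k$ in which all products of
elements of positive degree vanish. Give
$$
C=\bigotimes_{k\geq0}C_k
$$
the derivation determined by $\delta z_k=y_k$ and $\delta y_k=0$. The
retraction extends to a surjection of algebras $\rho:H^*F\to C$. Every
homogeneous element of $D$ is a multiple of a single $y_k$ or $z_k$, so its
square in $C$ is zero. Thus $\rho$ kills the powers discarded above. Hence
$\rho\delta=\delta\rho$ on $U$, and therefore on all of $H^*F$. By
(\ref{sandwich}), the algebra $S=\rho(I)$ satisfies
$$
\delta C\subset S\subset\ker(\delta:C\to C).
$$

\medskip

{\em Step 3: counting indecomposables.} Define the weight of a monomial of
$C$ to be its number of factors $y_k$. Then $\delta$ raises weight by one.
The weight zero part of $C^+$ has basis $z_L=\prod_{k\in L}z_k$, where $L$
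runs over the finite non-empty sets of indices. The elements
$$
\delta z_L=\sum_{k\in L}y_k\,z_{L\smallsetminus\{k\}}
$$
are linearly independent. So no element of $S^+$ has a non-zero component of
weight zero. Consequently $(S^+)^2$ is concentrated in weights at least two.
The $\delta z_L$ lie in $S$ and have weight one, so they remain independent
in $QS$. Since $QS$ is a quotient of $QH^*Y$, for $0\leq t<1$ we get
$$
\vartheta(QH^*Y,t)\geq\sum_Lt^{|z_L|-1}
\geq\prod_{k\geq0}\bigl(1+t^{2p^k+2}\bigr)-1.
$$
If $t=1-p^{-s}$ and $0\leq k\leq s-3$, then
$t^{2p^k+2}\geq1-4p^{k-s}\geq1/2$. This proves the inequality, and Lemma
\ref{growth} gives the last assertion. \hfill $\Box$

\section{Proof of the Postnikov Theorem}

The space $W$ is simply connected, so it already answers the second
question. However, the proof above depends on integration along a circle,
and this is not available for highly connected spaces. We get around the
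difficulty by making $W'$ appear inside a mapping space.

\bigskip

\noindent {\em Proof of the Postnikov Theorem.}
Let $u$ and $v$ be the fundamental classes of $K_{2i+1}\times K_{2i+1}$, and
put $m=2(p+1)i+3$. Define $W_i$ to be the homotopy fibre of
$$
\kappa=(\beta\calP^iu)\,v:K_{2i+1}\times K_{2i+1}\longrightarrow K_m .
$$
Its homotopy groups are as stated.

Let $e\in H^1B$ be a generator and $x=\beta e$. The monomials $x^k$ and
$ex^k$ form a basis of $H^*B$. Put $M=\Map(B,K_{2i+1}\times K_{2i+1})_0$.
Under evaluation, $u$ and $v$ pull back to classes on $B\times M$ of the form
\begin{align*}
\tilde u&=x^i\otimes u_1+ex^{i-1}\otimes u_2+x^{i-1}\otimes u_3+\cdots,\\
\tilde v&=x^i\otimes v_1+ex^{i-1}\otimes v_2+x^{i-1}\otimes v_3+\cdots,
\end{align*}
with $u_k,v_k\in H^kM$. There is no term with $k=0$, because $M$ is the
component of the constant maps. We claim that
\begin{equation}\label{top}
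\beta\calP^i\tilde u\equiv x^{pi}\otimes\beta u_1
\pmod{H^*B\otimes H^{\geq4}M}.
\end{equation}
For $p=2$ the left side is $\tilde u^2$, and the claim is clear. For $p$ odd,
the Cartan formula gives $\calP^i(x^i\otimes u_1)=x^{pi}\otimes u_1$. By
instability, $\calP^i$ kills $ex^{i-1}$ and $x^{i-1}$. So in the second and
third terms of $\tilde u$, a reduced power of positive degree must act on
$u_2$ or $u_3$, and the result lies in $H^{\geq4}M$. The later terms lie
there already. This proves (\ref{top}).

Put $w=ex^{(p+1)i-1}\in H^{m-4}B$. By (\ref{top}), the component of
$(\beta\calP^i\tilde u)\tilde v$ in $H^{m-4}B\otimes H^4M$ is
$w\otimes(\beta u_1)v_2$. Consider the diagram
$$
\begin{CD}
K_1\times K_2 @>{\sigma}>> M @>{(u_1,v_2)}>> K_1\times K_2\\
@V{(\beta a)y}VV @VV{\kappa_*}V @VV{(\beta a)y}V\\
K_4 @>{\sigma'}>> \Map(B,K_m) @>{\tau}>> K_4 .
\end{CD}
$$
Here $\sigma$ is adjoint to $(x^i\otimes a,\ ex^{i-1}\otimes y)$, and
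$\sigma'$ is adjoint to the product of $w$ with the fundamental class of
$K_4$. The map $\tau$ is the coefficient of $w$ in the class given by
evaluation. The right square commutes up to homotopy by the computation just
made. The left square does so because
$$
\beta\calP^i(x^i\otimes a)\cdot(ex^{i-1}\otimes y)=w\otimes(\beta a)y.
$$
Both horizontal composites are homotopic to the identity. Taking vertical
homotopy fibres gives maps $W'\to Z\to W'$, whose composite is an equivalence
by the five lemma. The fibre $Z$ is a union of components of $\Map(B,W_i)$.
So there is a map $W'\to\Map(B,W_i)$ which is onto in cohomology.

Suppose that $H^*W_i$ were finitely generated over $\calA$. Then some map
$W_i\to K$, with $K$ a finite product of spaces $K_n$, is onto in cohomology.
Both spaces are $p$-finite. By Proposition \ref{lannes} (2) and (3), the map
$\Map(B,W_i)\to\Map(B,K)$ is also onto in cohomology. Hence so is the
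composite $W'\to\Map(B,K)$. The space $W'$ is connected, and each component
of $\Map(B,K)$ is again a finite product of spaces $K_n$. Thus $H^*W'$ is
finitely generated over $\calA$. This contradicts Proposition \ref{example}.
\hfill $\Box$

\section{Finite Generation up to $F$-isomorphism}

In this section $V$ ranges over finite elementary abelian $p$-groups,
$[BV,X]$ is the set of free homotopy classes, and $\Hom$ denotes maps of
unstable algebras. We quote three results.

\begin{proposition}\label{quoted}
\begin{itemize}
\item[(1)] \cite{Lan} If $X$ is connected, nilpotent and of finite type, with
finite fundamental group, then $[BV,X]\to\Hom(H^*X,H^*BV)$ is a bijection.
\item[(2)] \cite{HLS} For an inclusion of unstable algebras $R\subset S$, the
map $\Hom(S,H^*BV)\to\Hom(R,H^*BV)$ is onto. If it is bijective for all $V$,
then the inclusion is an $F$-isomorphism.
\item[(3)] \cite{BDR} Let $\Phi(V)$ be a functorial subquotient of a finite
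sum of tensor powers of the dual of $V$. For any sequence of elements
$\xi_k\in\Phi(V_k)$, there are $k<l$ and a homomorphism $f:V_k\to V_l$ with
$f^*\xi_l=\xi_k$.
\end{itemize}
\end{proposition}

Statement (3) is the restriction theorem of Blatter, Draisma and Rupniewski.
It applies to any finite sum of functors $V\mapsto H^nBV$. We use it through
the following consequence, which is also noted in \cite{BDR}.

\begin{lemma}\label{witness}
Let $\Phi$ be as in (3), and let $\Psi\subset\Phi$ be a subfunctor of sets.
There is an integer $d$ with the following property. If
$\xi\in\Phi(V)\smallsetminus\Psi(V)$, then there is a homomorphism
$f:V'\to V$, with $V'$ of rank at most $d$, such that
$f^*\xi\notin\Psi(V')$.
\end{lemma}

{\em Proof.} If not, we can choose successively elements
$\xi_l\in\Phi(V_l)\smallsetminus\Psi(V_l)$, such that every pullback of
$\xi_l$ to any of $V_1,\dots,V_{l-1}$ lies in $\Psi$. This contradicts
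Proposition \ref{quoted} (3). \hfill $\Box$

\bigskip

\noindent {\em Proof of Theorem \ref{fiso}.}
Say that classes $h_1,\dots,h_r\in H^*X$ {\bf separate} $X$ if the natural
map
$$
\chi:[BV,X]\to\Phi(V)=\bigoplus_kH^{|h_k|}BV,
\qquad g\mapsto(g^*h_1,\dots,g^*h_r),
$$
is injective for every $V$. Suppose they do, and let $R$ be the unstable
subalgebra they generate. By Proposition \ref{quoted} (1) and (2), the
inclusion $R\subset H^*X$ is an $F$-isomorphism. So it suffices to find
finitely many separating classes.

The space $X$ is built from a point by finitely many principal fibrations
$$
K(A,n)\to X\to X',
$$
where $A$ is $\Z$, $\Z_p$ or a group of prime order, and every stage
satisfies the hypotheses of the theorem. By induction, suppose that finitely
many classes separate $X'$, with associated injection
$\chi:[BV,X']\to\Phi(V)$.

The group $H^n(BV;A)$ embeds naturally in $H^nBV$. For $A=\Z$ or $\Z_p$ this
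holds because the integral cohomology of $V$ has exponent $p$ in positive
degrees. The group acts naturally on $[BV,X]$, and its orbits are the
non-empty fibres of $[BV,X]\to[BV,X']$. In particular $[BV,X]$ is finite.
Since the group is abelian, all lifts of a given $f\in[BV,X']$ have the same
stabilizer, which we call $N_f$. Therefore
$$
\Psi(V)=\{(\chi f,b)\ :\ f\text{ lifts to }X\text{ and }b\in N_f\}
$$
is a subfunctor of sets of $\Phi(V)\oplus H^nBV$. Let $d$ be the integer
given for it by Lemma \ref{witness}. By Proposition \ref{quoted} (1), we can
choose finitely many classes of $H^*X$ which distinguish the elements of
$[BV',X]$ for every $V'$ of rank at most $d$. Add to them the pullbacks of
the classes separating $X'$.

We check that the resulting set separates $X$. Let $g\neq g'$ in $[BV,X]$.
If their images in $[BV,X']$ differ, then the classes from $X'$ distinguish
them. Otherwise both lift the same $f$, and $g'=b\cdot g$ for some
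$b\notin N_f$. Since $\chi$ is injective, $(\chi f,b)\notin\Psi(V)$. By Lemma
\ref{witness}, this pair stays outside $\Psi$ after pulling back to some $V'$
of rank at most $d$. The pullback of $f$ still lifts to $X$, so the pullback
of $b$ does not fix the pullback of $g$. Hence $g$ and $g'$ differ on $BV'$,
and one of the chosen classes distinguishes them. \hfill $\Box$

\end{document}
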